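\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{\mathcal A}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{de}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Pure point diffraction of spectra of real and complex Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a base $\beta$ with digit set $\A$ solves the equation
$\Lambda=\beta\Lambda+\A$, whose pieces may overlap. For a Pisot base it lies
in a cut-and-project set, of which it can miss infinitely many points. We prove
that the missing points have density zero. The result holds on the positive
half-line for every irrational Pisot number $\beta$ and the digits
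$0,1,\dots,m$ with $m>\beta-1$, and gives the frequencies of all gaps. Under a
covering condition on the digits, we prove it for every relatively dense
solution contained in the ideal generated by $\A$, and for every non-degenerate
hyperbolic algebraic integer $\beta$ with a conjugate inside the unit disc,
whether a unit or not. All these sets are therefore pure point diffractive.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Given a base $\beta$ and a finite set of digits $\A\ni0$, the numbers which can
be written in base $\beta$ without a fractional part form the spectrum
$$
X^{\A}(\beta)=\bigcup_{n\geq 0}X_n\,,\qquad
X_n=\Big\{\sum_{j=0}^{n-1}d_j\beta^j : d_j\in\A\Big\}\,.
$$
In the classical case, where $\beta>1$ and $\A=\{0,1,\dots,m\}$, we write
$X^m(\beta)=\{0=y_0<y_1<\cdots\}$. Interest in the gaps $y_{k+1}-y_k$ goes back
to a paper of Erd\H{o}s, Jo\'o and Komornik from 1990~\cite{EJK}. By a theorem
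of Feng~\cite{Feng}, which builds on work of Akiyama and Komornik~\cite{AK},
for $m>\beta-1$ the gaps stay away from zero exactly when $\beta$ is a Pisot
number. It is then natural to ask how ordered the spectrum is, and in
particular whether it is a quasicrystal.

In 2002, Feng and Wen~\cite{FengWen} proved that the gap sequence of a Pisot
spectrum is generated by a substitution. Frequencies of gaps were computed for
special families by Bugeaud~\cite{Bugeaud}, Hare~\cite{Hare}, and Garth and
Hare~\cite{GarthHare}. A substitution with a Pisot inflation factor need not,
however, have pure point diffraction, as the Thue--Morse substitution shows.
The Pisot substitution conjecture~\cite{ABBLS} makes no prediction here either,
because the substitutions of Feng and Wen have in general more letters than the
degree of $\beta$. The closest general result is due to Barge~\cite{Barge}, who
proved pure discreteness for the $\beta$-substitution of every Pisot number.
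His theorem concerns the subset of the spectrum given by greedy expansions in a
positive real base.

Galois conjugation places the spectrum inside a cut-and-project set $\Sigma$,
whose window is the attractor of the conjugate digit maps. For quadratic Pisot
units, Mas\'akov\'a, Pastir\v c\'akov\'a and Pelantov\'a~\cite{MPP} showed in
2015 that $X^m(\beta)$ usually misses infinitely many positive points of
$\Sigma$, but only a set of density zero. In the plane, spectra were compared
with cut-and-project sets by Hejda and Pelantov\'a~\cite{HejdaPelantova} for a
class of cubic complex Pisot units, and by Hare, Mas\'akov\'a and
V\'avra~\cite{HMV} for Pisot-cyclotomic numbers. Batsis and
Kempton~\cite{BatsisKempton} proved the inclusion for hyperbolic algebraic
integers and asked whether the spectrum fills the cut-and-project set. Recently,
Bandt and Meyer~\cite{BandtMeyer} constructed quasicrystals among the solutions
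of
\begin{equation}\label{eq:self}
\Lambda=\beta\Lambda+\A\,.
\end{equation}
The spectrum is the smallest solution of~\eqref{eq:self} containing $0$.

In view of~\cite{MPP}, one cannot expect equality with $\Sigma$, even up to
finitely many points. We show that equality holds up to density zero, with no
restriction on the degree or the norm of $\beta$. Here a set $Y$ has
\emph{density zero} if $\#(Y\cap B(a,r))=o(\vol B(a,r))$ as $r\to\infty$,
uniformly in $a$, where $B(a,r)$ is the open ball with centre $a$ and radius
$r$.

\begin{thm}\label{t:1}
Let $\beta$ be an irrational Pisot number and let $m\in\N$, $m>\beta-1$. Then
$X^m(\beta)$ is contained in a regular cut-and-project set $\Sigma$, and the
positive elements of $\Sigma\setminus X^m(\beta)$ form a set of density zero.
\end{thm}

The condition on $m$ is necessary, since for $m<\beta-1$ the spectrum itself
has density zero. The resulting formula for the frequencies of gaps is stated
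in Theorem~\ref{t:freq}.

Our argument does not use the order of the real line, and so it applies to
negative and complex bases and to non-integer digits as well. We call an
algebraic integer $\beta\neq0$ a \emph{hyperbolic base} if none of its
conjugates has modulus $1$, at least one has modulus less than $1$, and no
quotient of two distinct conjugates is a root of unity. Let $E$ be the product
of one copy of $\R$ for each real conjugate of modulus greater than $1$ and one
copy of $\C$ for each pair of non-real ones. We identify $\Q(\beta)$ with its
image in $E$. Thus $E=\R$ for a Pisot number, and $E=\C$ for a complex Pisot
number. Put
$$
T=\Big\{\sum_{j=1}^\infty d_j\beta^{-j}: d_j\in\A\Big\}\subset E\,.
$$
We say that $\A$ satisfies the \emph{covering condition} if there is a
non-empty bounded open set $U\subset E$ such that
\begin{equation}\label{eq:cover}
\beta\,\overline U\subset U+\A\,.
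\end{equation}
This is essentially the property (OL) used in on-line arithmetic~\cite{FPPS}.

\begin{thm}\label{t:2}
Let $\beta$ be a hyperbolic base, let $\A\subset\Z[\beta]$ be a finite set
containing $0$ and satisfying the covering condition, and let $L$ be the ideal
of $\Z[\beta]$ generated by $\A$. There is a regular cut-and-project set
$\Sigma\subset L$ such that every non-empty locally finite solution
$\Lambda\subset L$ of~\eqref{eq:self} has the following properties.
\begin{enumerate}
\item $\Lambda\subset\Sigma$, and $(\Sigma\setminus\Lambda)\cap(\Lambda+T)$ has
density zero.
\item If $\Lambda$ is relatively dense in $E$, then $\Sigma\setminus\Lambda$
has density zero and $\Lambda$ is pure point diffractive.
\end{enumerate}
\end{thm}

For an alphabet of consecutive integers, the covering condition holds as soon
as $\#\A>|\beta|$ in the real Pisot case, and as soon as
$\#\A>|\beta|^2+2|\operatorname{Re}\beta|$ in the complex Pisot case, see
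Proposition~\ref{p:alphabets}.

The main step of the proof is to show that two typical points of $T$ which
differ by an element of $L$ have representations with a common tail. Having a
common tail divides such points into finitely many classes. By choosing digits
which are extremal in a given direction of the conjugate space, we find that
the class of a point is determined by the classes of its neighbours lying in
that direction. Consequently, the classes are cosets of a subgroup, and the
subgroup turns out to contain all digits. We begin by describing the set
$\Sigma$.

\section{Cut-and-project sets}\label{sec:cap}

Until the end of the proof of Theorem~\ref{t:2}, we fix $\beta$, $\A$, $L$ as
in that theorem, and $U$ as in~\eqref{eq:cover}. Note that $0\in T$ and
$\beta^nT=T+X_n$. Iterating~\eqref{eq:cover}, we see that $U\subset T$.

Let $F$ be defined in the same way as $E$ from the conjugates of modulus less
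than $1$, and let $z'$ be the image of $z\in\Q(\beta)$ in $F$. Multiplication
by $\beta$ acts linearly on both spaces. With the Euclidean norms, there is
$\theta\in(0,1)$ such that $\|\beta^{-1}x\|\leq\theta\|x\|$ for $x\in E$ and
$\|\beta h\|\leq\theta\|h\|$ for $h\in F$. We fix a number
\begin{equation}\label{eq:rho}
\rho>\frac1{1-\theta}\max\big\{\|d'-\tilde d'\|: d,\tilde d\in\A\big\}\,.
\end{equation}

For every $k\in\Z$, the pairs $(z,z')$ with $z\in\beta^kL$ form a lattice in
$E\times F$. Its projections to $E$ and to $F$ are dense. Indeed, a non-zero
linear form taking integer values on the lattice is given by
$z\mapsto\operatorname{Tr}(\xi z)$ with $\xi\in\Q(\beta)\setminus\{0\}$. As no
conjugate of $\xi$ is zero, the form vanishes neither on $E$ nor on $F$.

To include bases which are not units, we use the compact group
$\widehat L=\varprojlim L/\beta^nL$, which is trivial for a unit. Set
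$$
H=F\times\widehat L\,,\qquad z^\star=(z',z)\in H\quad\text{for } z\in L\,.
$$
The pairs $(z,z^\star)$ form a lattice in $E\times H$. Every coset of
$\beta^nL$ has dense image in $F$, and so $L^\star$ is dense in $H$.
Multiplication by $\beta$ is an isomorphism of $H$ onto an open subgroup of
$H$, hence it multiplies the Haar measure by a constant. Its iterates shrink
every compact set to $0$. All Haar measures are denoted by $\vol$.

\begin{de}
The cut-and-project set with a relatively compact window $\Omega\subset H$ is
$\Sigma(\Omega)=\{z\in L: z^\star\in\Omega\}$. It is called regular if $\Omega$
is the closure of its non-empty interior and $\vol\partial\Omega=0$.
\end{de}

Every cut-and-project set is uniformly discrete, and its difference set is
locally finite. Recall that $\Lambda\subset E$ is pure point diffractive if the
measures
$$
\frac1{\vol B(0,r)}\sum_{x,y\in\Lambda\cap B(0,r)}\delta_{x-y}
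$$
converge vaguely, as $r\to\infty$, to a measure whose Fourier transform is pure
point. The limit is called the autocorrelation of $\Lambda$. We use the
following results of Schlottmann~\cite{Schlottmann98,Schlottmann00}.

\begin{prop}\label{p:known}
There is a constant $c_0>0$ such that for every relatively compact
$\Omega\subset H$ with $\vol\partial\Omega=0$,
$$
\lim_{r\to\infty}\frac{\#(\Sigma(\Omega)\cap B(a,r))}{\vol B(a,r)}
=c_0\vol\Omega
$$
uniformly in $a\in E$. Every regular cut-and-project set is pure point
diffractive.
\end{prop}

A weak form of the density theorem will be needed in both $E$ and $H$.

\begin{lem}\label{l:density}
Let $Z$ be a relatively compact Borel subset of $E$ or of $H$. Let $Q_n$ be
Borel sets of positive finite measure such that every neighbourhood of $0$
contains all but finitely many of them. If
$$
\limsup_{n\to\infty}\frac{\vol(Z\cap(z+Q_n))}{\vol Q_n}<1
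\quad\text{for every } z\in Z\,,
$$
then $\vol Z=0$.
\end{lem}

\begin{proof}
As a function of $z$, the quotient is the average of the translates
$1_Z(z+t)$ over $t\in Q_n$. By continuity of translations, it converges to
$1_Z$ in $L^1$. A subsequence therefore converges to $1$ almost everywhere
on~$Z$.
\end{proof}

The set in Theorem~\ref{t:2} is
$$
\Sigma=\Sigma(K)\,,\qquad\text{where}\quad
K=\Big\{\sum_{j=0}^\infty\beta^jd_j^\star: d_j\in\A\Big\}\,.
$$
The window $K$ is compact and satisfies $K=\beta^nK+X_n^\star$ for every $n$.

\begin{prop}\label{p:window}
The set $\Sigma$ is regular and $\Sigma=\beta\Sigma+\A$. It contains
$X^\A(\beta)$ and every locally finite solution $\Lambda\subset L$
of~\eqref{eq:self}.
\end{prop}

\begin{proof}
Choose $\lambda\in L$ with $-\lambda\in U$, and let $z\in L$, $\|z'\|<1$. For
large $n$ we have $\beta^{-n}z-\lambda\in U\subset T$, so that
$z=\beta^n\lambda+u_n+a_n$ with $u_n\in X_n$ and $a_n\in L\cap T$. For large
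$n$, the number $a_n$ lies in the finite set
$A=\{a\in L\cap T:\|a'\|\leq\rho+2\}$. Letting $n\to\infty$, we get
$z^\star\in K+A^\star$. By density of $L^\star$, finitely many translates of
$K$ cover a non-empty open set. Hence the interior $K^\circ$ is not empty.

Put $Q_n=\beta^n(K-K)$. Every $h\in K$ lies in $\beta^nK+u^\star$ for some
$u\in X_n$, and then
$$
\beta^nK^\circ+u^\star\subset K^\circ\cap(h+Q_n)\,.
$$
This shows that $K$ is the closure of $K^\circ$. It also shows that $K^\circ$
occupies a proportion at least $\vol K^\circ/\vol(K-K)$ of $h+Q_n$. By
Lemma~\ref{l:density}, $\vol\partial K=0$.

The inclusions $X^\A(\beta)\subset\Sigma$ and $\beta\Sigma+\A\subset\Sigma$ are
clear. If $z\in\Sigma$, then $z^\star=\beta h+d^\star$ with $h\in K$, $d\in\A$.
The component in $\widehat L$ shows that $z-d=\beta z_1$ with $z_1\in L$. Then
$z_1^\star=h$, that is, $z_1\in\Sigma$.

Finally, if $z\in\Lambda$, then $z=\beta^nz_n+u_n$ with $z_n\in\Lambda$,
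$u_n\in X_n$. The points $z_n\in\beta^{-n}z-T$ are bounded in $E$, so they take
finitely many values. Thus $z^\star=\lim u_n^\star\in K$.
\end{proof}

\section{Remainders of positional representations}\label{sec:remainders}

By compactness of $\overline U$, there is a compact set $C\subset U$ with
non-empty interior such that $\beta\overline U\subset C+\A$. Fix
$\varepsilon>0$ with $C+B(0,\varepsilon)\subset U$.

For $y\in E$, the elements of
$$
R_n(y)=(\beta^ny-X_n)\cap T
$$
are called the \emph{remainders} of $y$ of order $n$. They are the values of
the tails left after $n$ digits of a representation
$y=\sum_{j\geq1}d_j\beta^{-j}$. The set $R_n(y)$ is non-empty if and only if
$y\in T$, and
\begin{equation}\label{eq:compose}
R_{n+k}(y)=\bigcup_{a\in R_n(y)}R_k(a)\,.
\end{equation}
A point of $U$ has a remainder in $C$ of every order $n\geq1$.

\begin{lem}\label{l:visit}
Let $O\subset T$ be a non-empty open subset of $E$. The set $O^\infty$ of
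points having a remainder in $O$ is open, and $\vol(T\setminus O^\infty)=0$.
In particular, $\vol\partial T=0$.
\end{lem}

\begin{proof}
We have $O^\infty=\bigcup_n\beta^{-n}(O+X_n)\subset T$. Every $y\in T$ lies in
$\beta^{-n}(T+u)$ for some $u\in X_n$, and then
$\beta^{-n}(O+u)\subset y+\beta^{-n}(T-T)$. Apply Lemma~\ref{l:density} to
$Z=T\setminus O^\infty$ and $Q_n=\beta^{-n}(T-T)$.
\end{proof}

Put $\Gamma=\bigcup_{k\geq0}\beta^{-k}L$, and consider the finite set
$$
\Phi=\{\lambda\in L\cap(T-T):\|\lambda'\|\leq\rho\}\,.
$$
Differences of remainders are attracted to $\Phi$.

\begin{lem}\label{l:finite}
Let $y-\tilde y=\delta\in\Gamma$. Then $R_n(y)-R_n(\tilde y)\subset\Phi$ for
all $n$ exceeding a bound which depends only on $\delta$. If $\delta\in\Phi$,
this holds for every $n$.
\end{lem}

\begin{proof}
Such a difference has the form
$\lambda=\beta^n\delta-\sum_{j<n}(d_j-\tilde d_j)\beta^j$. It lies in $T-T$,
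and it lies in $L$ as soon as $\beta^n\delta\in L$. If $\rho_0<\rho$ denotes
the right side of~\eqref{eq:rho}, then
$\|\lambda'\|\leq\theta^n\|\delta'\|+(1-\theta^n)\rho_0$.
\end{proof}

\begin{de}
Points $y,\tilde y\in E$ are separated if $y-\tilde y\in\Gamma$ and
$\beta^n(y-\tilde y)\notin X_n-X_n$ for every $n\geq0$. A set is separated if
any two of its distinct points are separated.
\end{de}

Separated points are distinct and have no common remainder of the same order.
It is essential that separation depends only on the difference $y-\tilde y$.
Since $X_{n+k}=\beta^kX_n+X_k$, remainders of the same order of two separated
points are again separated.

Let $\kappa$ be the largest cardinality of a separated subset of $U$. By
Lemma~\ref{l:finite}, $1\leq\kappa\leq\#\Phi$. This number plays the role of
the coincidence rank of a Pisot substitution, cf.~\cite{Barge}. Our aim is to
prove that $\kappa=1$.

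\begin{de}
A set $\Delta\subset\Phi\setminus\{0\}$ is a companion of $y\in T$ if
$\#\Delta=\kappa-1$, the set $\Delta\cup\{0\}$ is separated, and
$y+\Delta\subset C$.
\end{de}

The next lemma says that companions can be found in every direction of $F$. It
is the only place where we use the assumption on roots of unity.

\begin{lem}\label{l:companion}
There is $\eta>0$ such that for every $y\in T$ and every unit vector $e\in F$,
the point $y$ has a companion $\Delta$ with
$\langle\lambda',e\rangle\geq\eta$ for all $\lambda\in\Delta$.
\end{lem}

\begin{proof}
We may assume that $\kappa\geq2$. First we show that every $y\in T$ has some
companion. Let $\{a_1,\dots,a_\kappa\}\subset U$ be separated. For $k\geq 1$,
choose $v\in X_k$ with $\beta^ka_1-v\in T$, and put
$$
t=\beta^{-k}(y+v)-a_1\in\beta^{-k}(T-T)\,.
$$
Then $y\in R_k(a_1+t)$. If $k$ is large, all points $a_i+t$ lie in $U$, and we
can choose $b_i\in R_k(a_i+t)\cap C$ for $i\geq2$. By Lemma~\ref{l:finite}, for
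large $k$ the numbers $b_i-y$ form a companion of $y$.

Next let $d\in\A$, and let $\Delta$ be a companion of $\beta^{-1}(y+d)$. For
every $\lambda\in\Delta$ there is a digit $d_\lambda$ such that
$y+\beta\lambda+d-d_\lambda\in C$. By Lemma~\ref{l:finite},
\begin{equation}\label{eq:push}
\{\beta\lambda+d-d_\lambda:\lambda\in\Delta\}
\quad\text{is a companion of } y\,.
\end{equation}

Now fix $y$ and $e$. For $\lambda\in\Phi\setminus\{0\}$, the sequence
$j\mapsto\langle\beta^j\lambda',e\rangle$ is a linear recurrence sequence whose
characteristic roots are conjugates of $\beta$. It is not identically zero,
since the vectors $\beta^j\lambda'$ span $F$. By the Skolem--Mahler--Lech
theorem~\cite{EPSW}, a non-zero linear recurrence sequence in which no quotient
of distinct characteristic roots is a root of unity has finitely many zeros.
Hence there is $k\geq0$ such that
$$
\mu=\min\big\{|\langle\beta^{k}\lambda',e\rangle|:
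\lambda\in\Phi\setminus\{0\}\big\}>0\,.
$$
Choose $n\geq k$ with $\theta^n\rho<\mu$. For $0\leq j<n$, let $d_j$ be a digit
which maximizes $\langle\beta^jd',e\rangle$ over $d\in\A$. Define points of $T$
by $x_0=y$ and $x_{j+1}=\beta^{-1}(x_j+d_j)$. Starting with any companion
$\Delta_n$ of $x_n$ and using~\eqref{eq:push}, we obtain companions $\Delta_j$
of $x_j$ for $j=n-1,\dots,0$. Every $\lambda_0\in\Delta_0$ comes from a chain
$\lambda_j\in\Delta_j$ with
$\lambda_j=\beta\lambda_{j+1}+d_j-\tilde d_j$, $\tilde d_j\in\A$. By the choice
of $d_j$, the numbers $w_j=\langle\beta^j\lambda_j',e\rangle$ satisfy
$$
w_0\geq w_1\geq\cdots\geq w_n\geq-\theta^n\rho>-\mu\,.
$$
As $|w_k|\geq\mu$, we must have $w_k\geq\mu$, and so
$\langle\lambda_0',e\rangle=w_0>0$.

It follows that the continuous function
$e\mapsto\max_\Delta\min_{\lambda\in\Delta}\langle\lambda',e\rangle$, where
$\Delta$ runs over the companions of $y$, has a positive minimum on the unit
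sphere. Companions are subsets of the finite set $\Phi$, so only finitely many
such functions occur as $y$ varies. We take for $\eta$ the least of their
minima.
\end{proof}

A \emph{resolution} of a finite set $Y\subset E$ is a choice of an order $n$
and of remainders $a_y\in R_n(y)\cap U$, $y\in Y$, any two of which are either
equal or separated. Since $U$ is open, the same digits give a resolution of
every sufficiently small translate of $Y$.

\begin{lem}\label{l:resolution}
Let $S\subset\Gamma$ be finite and non-empty. For almost every $x$ such that
$x+S\subset T$, the set $x+S$ has a resolution.
\end{lem}

\begin{proof}
Let $G_S$ be the open set of all $x$ for which $x+S$ has a resolution. We first
show that $G_S$ meets every non-empty open set $O$ with $O+S\subset U$.

Choose $x\in O$, an order $n$, and remainders in $U$ of that order of the
points of $x+S$, so that the set $A$ of the chosen remainders has the least
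possible cardinality. Take $k$ so large that $A+t\subset U$ and
$x+\beta^{-n}t\in O$ for all $t\in\beta^{-k}(T-T)$. For $a\in A$, choose
$b_a\in R_k(a)\cap U$. We claim that $b_a$ and $b_{\tilde a}$ are separated
whenever $a\neq\tilde a$, which gives $x\in G_S$.

Otherwise, $\beta^l(b_a-b_{\tilde a})=v-\tilde v$ for some $l$ and
$v,\tilde v\in X_l$. Take $p\in U$ and put
$$
t=\beta^{-k}\big(\beta^{-l}(p+v)-b_a\big)\in\beta^{-k}(T-T)\,.
$$
Then $\beta^l(b_a+\beta^kt)-v=p=\beta^l(b_{\tilde a}+\beta^kt)-\tilde v$. Thus
$p$ is a common remainder of order $k+l$ of $a+t$ and $\tilde a+t$. The other
points of $A+t$ also have remainders of this order in $U$. For the point
$x+\beta^{-n}t\in O$ we have found a choice with fewer than $\#A$ remainders,
which is a contradiction.

Let $\Delta\subset\Phi$ be non-empty. By what we have just proved, the
continuous function $y\mapsto\vol(G_\Delta\cap B(y,\varepsilon))$ is positive
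on the compact set $\{y: y+\Delta\subset C\}$. Let $c>0$ be a common lower
bound for these finitely many functions.

By Lemma~\ref{l:visit}, it remains to show that
$Z=\{x: x+S\subset U^\infty\}\setminus G_S$ is a null set. Let $x\in Z$. For
every large $n$, the points of $x+S$ have remainders of order $n$ in $C$. By
Lemma~\ref{l:finite}, these form a set $y+\Delta$ with $\Delta\subset\Phi$. If
$y+t\in G_\Delta$, then $x+\beta^{-n}t\in G_S$. Hence $G_S$ occupies a
proportion at least $c/\vol B(0,\varepsilon)$ of the set
$x+\beta^{-n}B(0,\varepsilon)$, and Lemma~\ref{l:density} applies.
\end{proof}

We call $x\in E$ \emph{typical} if, for every $k\in\Z$, each finite subset of
$(\beta^kx+\Gamma)\cap T$ has a resolution, and each point of
$(\beta^kx+\Gamma)\cap T$ has a remainder in every open ball contained in $T$.
By Lemmas~\ref{l:visit} and~\ref{l:resolution}, almost every point is typical.
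If $x$ is typical, so are all points of $\beta^kx+\Gamma$, and those in $T$ are
interior points of $T$. For typical $y,\tilde y\in T$ with
$y-\tilde y\in\Gamma$, we write
$$
y\sim\tilde y\quad\text{if}\quad
R_n(y)\cap R_n(\tilde y)\neq\emptyset\ \text{ for some } n\,.
$$

\begin{lem}\label{l:classes}
Let $x$ be typical and let $y,\tilde y\in(x+\Gamma)\cap T$.
\begin{enumerate}
\item[(i)] In any resolution of a finite subset of $(x+\Gamma)\cap T$
containing $y$ and $\tilde y$, we have $a_y=a_{\tilde y}$ if and only if
$y\sim\tilde y$.
\item[(ii)] The relation $\sim$ is an equivalence on $(x+\Gamma)\cap T$ with at
most $\kappa$ classes.
\item[(iii)] If $a\in R_n(y)$ and $\tilde a\in R_n(\tilde y)$, then
$a\sim\tilde a$ if and only if $y\sim\tilde y$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the maximality of $\kappa$ as in~\cite{BargeDiamond,Barge}. Two
remainders of the same order of one point $y$ are never separated. Otherwise,
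after increasing the order, we may suppose that both lie in $U$. Take a
companion $\Delta$ of $y$, and choose remainders in $U$, of the same order, of
the points of $y+\Delta$. Altogether we obtain $\kappa+1$ separated points in
$U$, which is impossible.

Suppose now that $y\sim\tilde y$ and that some $a\in R_n(y)$,
$\tilde a\in R_n(\tilde y)$ are separated. Increasing $n$, we may assume that
there is $b\in R_n(y)\cap R_n(\tilde y)$. Take a resolution of
$\{a,\tilde a,b\}$. The remainders chosen for $a$ and $b$ are remainders of
$y$, so they are not separated, and hence equal. The same holds for $\tilde a$
and $b$. Thus $a$ and $\tilde a$ have a common remainder, a contradiction.

Conversely, if $y\not\sim\tilde y$, then any resolution gives them separated
remainders. Therefore $y\not\sim\tilde y$ if and only if $y$ and $\tilde y$
have separated remainders of the same order. Together with~\eqref{eq:compose},
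this proves (i) and (iii), and (ii) follows from (i).
\end{proof}

\section{Typical points have common tails}\label{sec:tails}

In the first step of the following proof, a colouring is reconstructed from its
restriction to a ball, because it propagates in every direction. This principle
is familiar from the work of Boyle and Lind on expansive
directions~\cite{BoyleLind}.

\begin{prop}\label{p:kappa}
We have $\kappa=1$. Consequently, if $x$ is typical, all points of
$(x+\Gamma)\cap T$ are equivalent.
\end{prop}

\begin{proof}
Assume that $\kappa\geq2$. Fix a typical point $p$ and $r>0$ such that
$V=B(p,r)\subset C$. As $p\in T$, there are $k\geq0$ and $v\in X_k$ such that
the map $\psi(y)=\beta^{-k}(y+v)$ sends $T$ into $B(p,r/4)$. Note that
$y\in R_k(\psi(y))$ for $y\in T$. Put $M=\beta^{-k-1}L$.

\smallskip\noindent
{\bf Step 1.} \emph{For each $\delta\in M$, the relation $y\sim y+\delta$ holds
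either for all typical $y\in V\cap(V-\delta)$, or for none.}

Let $\eta$ be as in Lemma~\ref{l:companion}, and put
$$
W=\{\nu\in M: p+\nu\in C\}\,,\qquad
S=\{\nu\in W: 2\eta\|\nu'\|\leq\rho^2\}\,.
$$
Since $W$ is bounded in $E$, only finitely many $\nu\in W$ have $\|\nu'\|$
below a given bound. In particular, $S$ is finite. Take a resolution of $p+S$,
and a ball $O\subset B(p,\varepsilon)$ centred at $p$ such that the same digits
give a resolution of $x+S$ for all $x\in O$.

For a typical $x\in O$ we have $x+W\subset U$, and the relation $\sim$ on $x+W$
defines a partition of $W$ into at most $\kappa$ classes. By
Lemma~\ref{l:classes}(i), the partitions defined by $x$ and by $p$ coincide on
$S$. We can therefore number their classes so as to obtain two colourings
$c_x,c_p:W\to\{1,\dots,\kappa\}$ which agree on $S$.

Suppose that they differ somewhere, and choose $\nu\in W$ with
$c_x(\nu)\neq c_p(\nu)$ and $\|\nu'\|$ minimal. Then $\nu\notin S$. Let
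$\Delta$ be the companion of $p+\nu$ given by Lemma~\ref{l:companion} for
$e=-\nu'/\|\nu'\|$. For every $\lambda\in\Delta$ we have $\nu+\lambda\in W$ and
$$
\|\nu'+\lambda'\|^2\leq\|\nu'\|^2-2\eta\|\nu'\|+\rho^2<\|\nu'\|^2\,.
$$
Hence $c_x=c_p$ on $\nu+\Delta$. The set $\{\nu\}\cup(\nu+\Delta)$ is
separated, and so are all its translates. Its $\kappa$ points thus receive
$\kappa$ different colours in each of the two colourings. Both $c_x(\nu)$ and
$c_p(\nu)$ must be the only colour missing from $\nu+\Delta$, a contradiction.

We have shown that $c_x=c_p$. Consequently, if $\nu,\nu+\delta\in W$, the truth
of $y\sim y+\delta$ is the same for all typical $y\in O+\nu$. Since $M$ is
dense in $E$, these balls $O+\nu$ cover $V\cap(V-\delta)$. The latter set is
open and convex, and typical points are dense, so the assertion follows.

\smallskip\noindent
{\bf Step 2.} \emph{There is a subgroup $M_0\subset M$ such that, for typical
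$y,y+\delta\in V$ with $\delta\in M$ and $\|\delta\|<r/2$,}
\begin{equation}\label{eq:coset}
y\sim y+\delta\quad\Longleftrightarrow\quad\delta\in M_0\,.
\end{equation}

Put $P=\{\delta\in M:\|\delta\|<r,\ p\sim p+\delta\}$. By Step~1, typical
points $y,y+\delta\in V$ with $\delta\in M$ and $\|\delta\|<r$ are equivalent
if and only if $\delta\in P$.

Let $q=\kappa!$, and let $\delta=q\delta_0$ with $\delta_0\in M$ and
$\|\delta\|<r$. The points $p+j\delta_0$, $0\leq j\leq q$, lie in $V$, and two
of the first $\kappa+1$ of them are equivalent. Hence $i\delta_0\in P$ for some
$i\in\{1,\dots,\kappa\}$. As $i$ divides $q$, we get
$p\sim p+i\delta_0\sim\cdots\sim p+q\delta_0$. Thus
$qM\cap B(0,r)\subset P$.

It follows that for $\delta\in M\cap B(0,r/2)$, the class of $p+\delta$ depends
only on $\delta$ modulo $qM$. Therefore~\eqref{eq:coset} holds with
$M_0=(P\cap B(0,r/2))+qM$. Since $qM$ is dense in $E$, every residue class has
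arbitrarily small representatives. Two elements of $M_0$ have representatives
$\delta_1,\delta_2$ of norm less than $r/4$. Then
$p+\delta_1\sim p\sim p+\delta_2$, and so $\delta_1-\delta_2\in M_0$. Hence
$M_0$ is a group.

\smallskip\noindent
{\bf Step 3.} \emph{We have $M_0=M$.}

Let $n\geq k$ and $y=\psi(\beta^{k-n}p)\in B(p,r/4)$, so that $p\in R_n(y)$.
For sufficiently small $\delta\in M$, we have
$p+\beta^n\delta\in R_n(y+\delta)$. Lemma~\ref{l:classes}(iii)
and~\eqref{eq:coset} give
$$
\delta\in M_0\quad\Longleftrightarrow\quad\beta^n\delta\in M_0\,.
$$
Both sides depend only on $\delta$ modulo $qM$, so this holds for every
$\delta\in M$. Using it for $n=k+1$ and then for $n=k$, we see that
$\delta\in M_0$ implies $\beta^k(\beta\delta)\in M_0$, and hence
$\beta\delta\in M_0$. Thus $M_0$ is a $\Z[\beta]$-module.

The points $\psi(\beta^{-1}(p+d))$, $d\in\A$, lie in $B(p,r/4)$ and have the
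common remainder $p$ of order $k+1$. As $0\in\A$, it follows
from~\eqref{eq:coset} that $\beta^{-k-1}\A\subset M_0$. These numbers generate
the $\Z[\beta]$-module $M$.

\smallskip
To finish, take separated points $y,\tilde y\in U$. After a small translation,
we may suppose that they are typical. After passing to remainders, we may
suppose that $y-\tilde y\in L$. Then $\psi(y),\psi(\tilde y)\in B(p,r/4)$
differ by an element of $M=M_0$, so they are equivalent. By
Lemma~\ref{l:classes}(iii), $y\sim\tilde y$, which is impossible for separated
points.
\end{proof}

From one common remainder we now pass to equality of all remainders. The device
of a configuration with the largest possible number of points is taken from
Feng~\cite{Feng}, who attributes it to his work with Lau.

\begin{coro}\label{c:all}
Let $y,\tilde y\in T$ be typical, $y-\tilde y\in\Gamma$. Then
$R_n(y)=R_n(\tilde y)$ for all sufficiently large $n$.
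\end{coro}

\begin{proof}
By Lemma~\ref{l:finite}, $\#R_l(x)\leq\#\Phi$ for all $x$ and $l$. Let $N$ be
the maximum of $\#R_l(x)$ over typical $x$ and all $l$, and fix $x$, $l$ for
which it is attained. The points of $R_l(x)$ are interior to $T$. Hence
$\#R_l(a)\geq N$ for all $a$ in some ball $O\subset T$ around $x$.

By Proposition~\ref{p:kappa}, $y$ and $\tilde y$ have a common remainder. It is
typical, so they also have a common remainder $a\in O$, of some order $k$. The
set $R_l(a)$ is contained in both $R_{k+l}(y)$ and $R_{k+l}(\tilde y)$. By
maximality of $N$, it equals each of them. Now use~\eqref{eq:compose}.
\end{proof}

\section{Spectra fill cut-and-project sets up to density zero}\label{sec:fill}

\begin{proof}[Proof of Theorem~\ref{t:2}]
By Proposition~\ref{p:window}, $\Sigma$ is regular and contains $\Lambda$.
Define
$$
Z_n=\{x\in T: R_n(x+\lambda)\not\subset R_n(x)\text{ for some }
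\lambda\in\Phi\}\,.
$$
By~\eqref{eq:compose}, these sets decrease with $n$. By Corollary~\ref{c:all},
their intersection contains no typical point, so $\vol Z_n\to0$. Each $Z_n$ is
a Boolean combination of finitely many affine images of $T$. Its boundary is
therefore a null set, and $\vol\overline{Z_n}\to0$.

We claim that
\begin{equation}\label{eq:inside}
\Sigma\cap\beta^n\big(s+(T\setminus Z_n)\big)\subset\beta^ns+X_n
\qquad\text{for every } s\in\Sigma\,.
\end{equation}
Let $z=\beta^n(s+x)\in\Sigma$ with $x\in T\setminus Z_n$. By
Proposition~\ref{p:window}, $z=\beta^n\tilde s+u$ with $\tilde s\in\Sigma$ and
$u\in X_n$. Put $\lambda=s-\tilde s$. Then $x+\lambda=\beta^{-n}u\in T$, so
$\lambda\in T-T$. Moreover, $\lambda^\star\in K-K$, which gives
$\|\lambda'\|\leq\rho$. Hence $\lambda\in\Phi$. As $x\notin Z_n$, we have
$0\in R_n(x+\lambda)\subset R_n(x)$, that is, $\beta^nx\in X_n$. This
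proves~\eqref{eq:inside}.

Let $Y=(\Sigma\setminus\Lambda)\cap(\Lambda+T)$. Since
$\beta^n(\Lambda+T)=\beta^n\Lambda+X_n+T=\Lambda+T$, we obtain
from~\eqref{eq:inside} that
$$
Y\subset\beta^n(\Lambda+Z_k)\qquad\text{whenever } n\geq k\,.
$$
Write $B_1=B(0,1)$. By uniform discreteness, there is $c>0$ such that
$\#(\Sigma\cap A)\leq c\vol(A+B_1)$ for every bounded $A\subset E$. The set
$\beta^n(s+Z_k)$ can meet $B(a,r)$ only if $s\in\beta^{-n}B(a,r)-T$. Therefore
$$
\begin{aligned}
\#(Y\cap B(a,r))
&\leq c^2\vol\big(\beta^{-n}B(a,r)-T+B_1\big)\,\vol\big(\beta^nZ_k+B_1\big)\\
&=c^2\vol\big(B(a,r)+\beta^n(B_1-T)\big)\,\vol\big(Z_k+\beta^{-n}B_1\big)\,.
\end{aligned}
$$
It follows that
$$
\limsup_{r\to\infty}\ \sup_{a\in E}\frac{\#(Y\cap B(a,r))}{\vol B(a,r)}
\leq c^2\vol\big(Z_k+\beta^{-n}B_1\big)\,.
$$
As $n\to\infty$, the right side tends to $c^2\vol\overline{Z_k}$. Letting
$k\to\infty$ proves item~1.

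The set $\Lambda+T$ is closed and contains $\beta^{-n}\Lambda$ for every $n$.
If $\Lambda$ is relatively dense, this gives $\Lambda+T=E$, so that
$\Sigma\setminus\Lambda$ has density zero. Since $\Sigma-\Sigma$ is locally
finite, $\Lambda$ and $\Sigma$ then have the same autocorrelation. Item~2
follows from Proposition~\ref{p:known}.
\end{proof}

Let us verify the assumptions of Theorem~\ref{t:2} for the usual bases and
alphabets.

\begin{rem}\label{r:bases}
If $\beta$ or $-\beta$ is an irrational Pisot number, then $\beta$ is a
hyperbolic base. So is every complex Pisot number of degree at least $3$ with
no real positive integral power. Indeed, suppose that the quotient of two
distinct conjugates is a root of unity. Applying a Galois automorphism, we may
assume that one of them is $\beta$. The other then has modulus $|\beta|$. This
is impossible in the real case. In the complex case, the other conjugate is
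$\overline\beta$, and so $\beta^n\in\R$ for some $n\geq1$.
\end{rem}

\begin{prop}\label{p:alphabets}
Let $\beta$ be a hyperbolic base. The covering condition holds in each of the
following cases.
\begin{enumerate}
\item[(i)] $\A$ consists of consecutive integers and
$\#\A>|g_0|+\cdots+|g_{n-1}|$, where $g(x)=x^n+g_{n-1}x^{n-1}+\cdots+g_0$ is
the product of $x-\beta_i$ over the conjugates $\beta_i$ of modulus greater
than $1$.
\item[(ii)] $E=\R$, and all gaps between consecutive digits are smaller than
$\ell=(\max\A-\min\A)/(|\beta|-1)$, where $\#\A\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c=\frac12(\min\A+\max\A)$. It suffices to find a non-empty bounded open
set $V$ with $\beta\overline V\subset V+\A-c$, because then
$U=V+c/(\beta-1)$ satisfies~\eqref{eq:cover}.

(i) The algebra $E$ is isomorphic to $\R[x]/(g)$. Put $e_0=1$ and
$e_{j+1}=\beta e_j+g_{n-1-j}$. Then $e_0,\dots,e_{n-1}$ is a basis of $E$ and
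$e_n=0$. In this basis, multiplication by $\beta$ is
$$
(x_0,\dots,x_{n-1})\mapsto
\Big(-\sum_{j=0}^{n-1}g_{n-1-j}x_j,\ x_0,\dots,x_{n-2}\Big)\,.
$$
Choose $\frac12<r_0<\cdots<r_{n-1}$ with $r_{n-1}\sum_j|g_j|<\frac12\#\A$, and
let $V$ be the box given by $|x_j|<r_j$. Then $V+\A-c$ is the box in which
$r_0$ is replaced by $r_0+\frac12(\#\A-1)>\frac12\#\A$. It contains
$\beta\overline V$.

(ii) Take $V=(-h,h)$, where $2h$ lies strictly between the largest gap and
$\ell$. Then $V+\A-c$ is the open interval centred at $0$ with radius
$h+\frac12(|\beta|-1)\ell>|\beta|h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
By Remark~\ref{r:bases} and Proposition~\ref{p:alphabets}, Theorem~\ref{t:2}
applies with $L=\Z[\beta]$. The set $\Lambda=X^m(\beta)$
solves~\eqref{eq:self}, and it is locally finite since it lies in $\Sigma$.
Here $T=[0,m/(\beta-1)]$, so that $\Lambda+T=\bigcup_n\beta^nT=[0,+\infty)$.
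\end{proof}

\begin{coro}\label{c:complex}
Let $\beta$ be a complex Pisot number of degree at least $3$ such that
$\beta^n\notin\R$ for all $n\geq1$. Let $\A=\{-m,\dots,m\}$, where
$2m+1>|\beta|^2+2|\operatorname{Re}\beta|$. Then $X^\A(\beta)$ differs from a
regular cut-and-project set in $\C$ by a set of density zero, and it is pure
point diffractive.
\end{coro}

\begin{proof}
Use Proposition~\ref{p:alphabets}(i) with $g(x)=(x-\beta)(x-\overline\beta)$.
The set $U$ constructed there contains $0$. Hence
$X^\A(\beta)+T=\bigcup_n\beta^nT=\C$, the spectrum is relatively dense, and
Theorem~\ref{t:2} applies.
\end{proof}

\section{Frequencies of distances}\label{sec:frequencies}

We return to the classical spectrum $X^m(\beta)=\{y_0<y_1<\cdots\}$, with
$L=\Z[\beta]$ and the window $K$ of Section~\ref{sec:cap}. For a positive
$t\in\Z[\beta]$, put
$$
\Omega_t=\big(K\cap(K-t^\star)\big)\setminus
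\bigcup_{\delta\in\Z[\beta]\cap(0,t)}(K-\delta^\star)\,.
$$
Only the finitely many $\delta\in(0,t)$ with $\delta^\star\in K-K$ affect this
set. In particular, $\vol\partial\Omega_t=0$.

\begin{thm}\label{t:freq}
Let $\beta$ be an irrational Pisot number and let $m\in\N$, $m>\beta-1$. For
every positive $t\in\Z[\beta]$,
$$
\lim_{n\to\infty}\frac{\#\{0\leq k<n: y_{k+1}-y_k=t\}}{n}
=\frac{\vol\Omega_t}{\vol K}\,.
$$
\end{thm}

\begin{proof}
The set $\Sigma(\Omega_t)$ consists of those $z\in\Sigma$ whose successor in
$\Sigma$ is $z+t$. By Proposition~\ref{p:known}, their proportion in
$\Sigma\cap[0,r]$ tends to $\vol\Omega_t/\vol K$. A point of $X^m(\beta)$ has
the same successor in $X^m(\beta)$ as in $\Sigma$, unless its successor in
$\Sigma$ is missing from the spectrum. By Theorem~\ref{t:1}, there are $o(r)$
missing points in $[0,r]$, whereas $\#(\Sigma\cap[0,r])$ is asymptotic to
$c_0r\vol K$.
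\end{proof}

For quadratic units, the window $K$ is an interval, and these frequencies were
found explicitly in~\cite{MPP}.

\section{Comments}

\begin{itemize}
\item Proposition~\ref{p:kappa} has an arithmetic consequence. If
$\delta\in\Gamma$, then $\beta^{-k}\delta\in U-U$ for large $k$, and so
$\beta^{n-k}\delta\in X_n-X_n$ for some $n$. Thus every element of $\Gamma$ is
a difference of two numbers with finite representations over $\A$. This is an
analogue, for redundant and possibly complex systems, of the weak finiteness
property of greedy expansions proved by Barge~\cite{Barge}. For the classical
spectra it is already contained in his theorem, which we have not used.

\item For real Pisot bases and consecutive integer digits, the covering
condition holds whenever the spectrum does not have density zero. For complex
Pisot bases, counting gives only the necessary condition $\#\A\geq|\beta|^2$,
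which is weaker than the bound in Corollary~\ref{c:complex}. We do not know
whether the covering condition in Theorem~\ref{t:2} can be replaced by
$\vol T>0$. Its role is to keep companions at a fixed distance from the
boundary of $T$, so that they survive the translations in Step~1.

\item Our method does not cover bases without a conjugate inside the unit disc,
for which $L$ is not dense in $E$. Nor does it cover the planar
Pisot-cyclotomic spectra of~\cite{HMV}. There a real base acts on the plane,
and the recurrence sequences in the proof of Lemma~\ref{l:companion} may vanish
identically.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABBLS}
S. Akiyama, M. Barge, V. Berth\'e, J.-Y. Lee, A. Siegel, On the Pisot
substitution conjecture, in: Mathematics of Aperiodic Order, Progr. Math. 309,
Birkh\"auser, Basel, 2015, 33--72.

\bibitem{AK}
S. Akiyama, V. Komornik, Discrete spectra and Pisot numbers, J. Number Theory
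133 (2013), 375--390.

\bibitem{BandtMeyer}
C. Bandt, Y. Meyer, Quasicrystal model sets from overlapping self-similar
attractors, arXiv:2605.25223.

\bibitem{Barge}
M. Barge, The Pisot conjecture for $\beta$-substitutions, Ergodic Theory Dynam.
Systems 38 (2018), 444--472.

\bibitem{BargeDiamond}
M. Barge, B. Diamond, Coincidence for substitutions of Pisot type, Bull. Soc.
Math. France 130 (2002), 619--626.

\bibitem{BatsisKempton}
A. Batsis, T. Kempton, Measures on the spectra of algebraic integers,
arXiv:2102.07581.

\bibitem{BoyleLind}
M. Boyle, D. Lind, Expansive subdynamics, Trans. Amer. Math. Soc. 349 (1997),
55--102.

\bibitem{Bugeaud}
Y. Bugeaud, Sur la suite des nombres de la forme $q^{n_1}+\cdots+q^{n_k}$,
Arch. Math. (Basel) 79 (2002), 34--38.

\bibitem{EJK}
P. Erd\H{o}s, I. Jo\'o, V. Komornik, Characterization of the unique expansions
$1=\sum_{i=1}^\infty q^{-n_i}$ and related problems, Bull. Soc. Math. France
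118 (1990), 377--390.

\bibitem{EPSW}
G. Everest, A. van der Poorten, I. Shparlinski, T. Ward, Recurrence Sequences,
Math. Surveys Monogr. 104, Amer. Math. Soc., Providence, 2003.

\bibitem{Feng}
D.-J. Feng, On the topology of polynomials with bounded integer coefficients,
J. Eur. Math. Soc. 18 (2016), 181--193.

\bibitem{FengWen}
D.-J. Feng, Z.-Y. Wen, A property of Pisot numbers, J. Number Theory 97 (2002),
305--316.

\bibitem{FPPS}
Ch. Frougny, M. Pavelka, E. Pelantov\'a, M. Svobodov\'a, On-line algorithms for
multiplication and division in real and complex numeration systems, Discrete
Math. Theor. Comput. Sci. 21 (2019), no.~3.

\bibitem{GarthHare}
D. Garth, K. G. Hare, Comments on the spectra of Pisot numbers, J. Number
Theory 121 (2006), 187--203.

\bibitem{Hare}
K. G. Hare, The structure of the spectra of Pisot numbers, J. Number Theory 105
(2004), 262--274.

\bibitem{HMV}
K. G. Hare, Z. Mas\'akov\'a, T. V\'avra, On the spectra of Pisot-cyclotomic
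numbers, Lett. Math. Phys. 108 (2018), 1729--1756.

\bibitem{HejdaPelantova}
T. Hejda, E. Pelantov\'a, Spectral properties of cubic complex Pisot units,
Math. Comp. 85 (2016), 401--421.

\bibitem{MPP}
Z. Mas\'akov\'a, K. Pastir\v c\'akov\'a, E. Pelantov\'a, Description of spectra
of quadratic Pisot units, J. Number Theory 150 (2015), 168--190.

\bibitem{Schlottmann98}
M. Schlottmann, Cut-and-project sets in locally compact Abelian groups, in:
Quasicrystals and Discrete Geometry, Fields Inst. Monogr. 10, Amer. Math. Soc.,
Providence, 1998, 247--264.

\bibitem{Schlottmann00}
M. Schlottmann, Generalized model sets and dynamical systems, in: Directions in
Mathematical Quasicrystals, CRM Monogr. Ser. 13, Amer. Math. Soc., Providence,
2000, 143--159.

\end{thebibliography}

\end{document}
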